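# The minimax rate of 1-bit tensor completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $m$ random binary measurements of the entries of a bounded tensor of order $d$, side $N$ and CP rank $r$. Ghadermarzy, Plan and Yılmaz bounded the mean squared error by a multiple of $r^{3(d-1)/2}\sqrt{dN/m}$. We prove the bound $C\beta\,rdN\log d/m$, where $1/\beta$ is the least Fisher information of one measurement and $C$ is universal. It holds for every sampling distribution and needs no assumption on the factors. For large $m$ we prove a lower bound that matches it in every parameter, including $\beta$ and the factor $\log d$. We also improve the known bounds over M-norm and max-qnorm balls. The main tool is a maximal inequality for products of random polynomials, which uses a dimension count in place of covering numbers.

## 1. Setting and previous results

Let $d,N\ge2$. A tensor is a real function on $[N]^d$, and rank means CP rank. The unknown tensor $T$ satisfies $\|T\|_\infty\le\alpha$. We observe independent pairs $(\omega_i,Y_i)\in[N]^d\times\{0,1\}$, $i\le m$, with
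$$\omega_i\sim\Pi,\qquad \mathbb P(Y_i=1\mid\omega_i)=f(T(\omega_i)).$$
Thus sampling is with replacement, and a repeated index gives a fresh bit. The distribution $\Pi$ is arbitrary and unknown. Error is measured by $\|X\|_\Pi^2=\sum_\omega\Pi(\omega)X(\omega)^2$.

The known link $f:[-\alpha,\alpha]\to(0,1)$ is differentiable with $f'>0$. As in [1, 2], put
$$\beta=\sup\frac{f(1-f)}{(f')^2},\qquad L=\sup\frac{f'}{f(1-f)},\qquad U_\alpha=\sup\log\frac1{f(1-f)}.$$
We assume $\beta<\infty$. The letters $c,C$ denote positive universal constants.

The M-norm $\|\cdot\|_M$ is the norm whose unit ball is the convex hull of the rank-one sign tensors. The max-qnorm $\|X\|_{\max}$ is the infimum of $\prod_{j=1}^d\max_v\|u^j_v\|_2$ over all finite representations
$$X(v_1,\dots,v_d)=\sum_l u^1_{v_1}(l)\cdots u^d_{v_d}(l).\tag{1}$$
For $\bullet\in\{M,\max\}$, let $K_\bullet=\{X:\|X\|_\infty\le\alpha,\ \|X\|_\bullet\le R\}$.

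**The result to be improved.** The main theorem of Ghadermarzy, Plan and Yılmaz [1] concerns the maximum likelihood estimator over $K_\bullet$, for $T\in K_\bullet$. With probability at least $1-\delta$,
$$\|\hat T-T\|_\Pi^2\le C A_\bullet\,\beta\left(LR\sqrt{\frac{dN}m}+U_\alpha\sqrt{\frac{\log(4/\delta)}m}\right).\tag{2}$$
Here $A_M=1$ and $A_{\max}=c_2^d$ for a constant $c_2>1$. For rank $r$ they take the M-norm radius $R=r^{3(d-1)/2}\alpha$.

**Other known results.**

- Harris, López, Read and Zhu [3] reduced this radius by a factor of $r$. The resulting sample size is proportional to $r^{3d-5}N$.
- For fully observed binary tensors of fixed order, Wang and Li [4] proved an upper bound of order $r^{d-1}N/N^d$ and a lower bound of order $rN/N^d$.
- For the identity link and uniform sampling, López et al. [5] give the sample size $O_d(r^2N\log^{d+2}N/\varepsilon^2)$ for relative squared error $\varepsilon$. They obtain linear dependence on $r$ for nonnegative or orthogonal decompositions, and describe the general case as a conjecture.
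- Rank-$r$ tensors have pseudo-dimension $O(rdN\log d)$ (Khavari and Rabusseau [6]; see also [7]). For regular links, standard learning theory turns this into an error bound $C_{f,\alpha}\,rdN\log d\cdot(\log m)/m$. I regard this consequence as known, and it is the strongest general benchmark I am aware of. Related bounds also carry extra logarithms: the covering numbers of Zhang and Kileel [8], and the Bayesian tensor regression rates of Suzuki [9], who asks whether the logarithm can be removed.
- For matrices, the norm-ball upper bounds of [2, 10] contain $\beta L$, while the lower bound of [2] contains only a square root of a flatness constant. The rank-$r$ upper and lower bounds of [11] differ by a logarithm and by a link-dependent factor.

## 2. New results

Define the Pearson residual and the associated loss by
$$\xi(x,y)=\frac{y-f(x)}{\sqrt{f(x)(1-f(x))}},\qquad \ell(x,y)=-\int_0^x\xi(s,y)\,ds,\qquad \mathcal L(X)=\sum_{i=1}^m\ell(X(\omega_i),Y_i).$$
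The loss $\ell$ is convex in $x$ for every link. For the logistic link it is the exponential loss used in boosting.

Let $\mathcal V_r$ be the closure of the set of tensors of rank at most $r$. Put
$$\mathcal T_r=\{X\in\mathcal V_r:\|X\|_\infty\le\alpha\},\qquad D=dN\log(4d).$$
The set $\mathcal T_r$ is compact, so minimizers over it exist.

**Theorem 1 (bounded rank).** Let $\|T\|_\infty\le\alpha$, $r\ge1$ and $0<\delta<1$.

(a) With probability at least $1-\delta$, all $X\in\mathcal T_r$ satisfy
$$m\|X-T\|_\Pi^2\le28\sqrt\beta\,\big(\mathcal L(X)-\mathcal L(T)\big)+3920\,\beta\,\big(rD+\log(3/\delta)\big).$$
In particular, if $T\in\mathcal T_r$ and $\hat T$ minimizes $\mathcal L$ over $\mathcal T_r$, then
$$\boxed{\ \|\hat T-T\|_\Pi^2\le3920\,\beta\,\frac{rdN\log(4d)+\log(3/\delta)}m.\ }$$

(b) Suppose that $L<\infty$ and that $-\log f$ and $-\log(1-f)$ are $\gamma$-strongly convex on $[-\alpha,\alpha]$, as they are for the logistic and probit links. With probability at least $1-\delta$, every $X\in\mathcal T_r$ whose likelihood is at least that of $T$ satisfies
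$$\|X-T\|_\Pi^2\le480\,\frac{L^2}{\gamma^2}\,\frac{rD+\log(3/\delta)}m.$$

Part (a) removes the factor $\log m$ from the pseudo-dimension benchmark and replaces $C_{f,\alpha}$ by $C\beta$. Part (b) gives the same rate in $r,d,N,m$ for ordinary maximum likelihood.

The proofs work unchanged on any interval of length $2\alpha$, so they include the identity link. Hence, with replacement sampling, $O(rdN\log d/\varepsilon)$ observations suffice for the Bernoulli problem of [5].

**Theorem 2 (norm balls).** Put $D_M=dN$ and $D_{\max}=D$. Let $T\in K_\bullet$. With probability at least $1-\delta$, every $\hat T\in K_\bullet$ with $\mathcal L(\hat T)\le\mathcal L(T)$ satisfies
$$\|\hat T-T\|_\Pi^2\le C\sqrt\beta\left(R\sqrt{\frac{D_\bullet}m}+\alpha\sqrt{\frac{\log(3/\delta)}m}\right).$$

Up to a universal constant, this is never worse than (2). Indeed, $f(1-f)\le1/4$ gives $\beta L\ge2\sqrt\beta$ and $U_\alpha\ge\log4$, and (3) below gives $\alpha\le\frac\pi2\sqrt\beta$. The exponential factor $c_2^d$ becomes $\sqrt{\log(4d)}$. For the logistic link, the factor $\beta L\asymp e^\alpha$ becomes $e^{\alpha/2}$, which improves on [10] already for $d=2$.

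For the lower bounds, fix an interval $J=[x_0-h,x_0+h]\subset[-\alpha,\alpha]$, with $h>0$, on which $f(1-f)/(f')^2\ge\beta/4$. Such an interval exists whenever $f'$ is continuous. For the logistic link one can take $h=\min(\alpha,\log2)$. Write
$$\mathfrak R(K)=\inf_{\hat T}\sup_{T\in K}\mathbb E\|\hat T-T\|_\Pi^2.$$

**Theorem 3 (lower bounds).** Let $\Pi$ be uniform.

(a) Let $2\le r\le N^{d-1}$ and $n=d-\lceil\log_Nr\rceil$. Then
$$\mathfrak R(\mathcal T_r)\ge c\min\Big\{h^2,\frac{\beta rnN}m\Big\}\quad\text{and}\quad\mathfrak R(\mathcal T_r)\ge c\min\Big\{h^2e^{-2n^{2/3}},\frac{\beta rnN\log(2n)}m\Big\}.$$
Both bounds hold already for the tensors in $\mathcal T_r$ of rank at most $r$.

(b) Let $N$ be a power of two, $R\ge2\alpha$, and $1\le R\sqrt{m/(\beta dN)}\le N^{\lfloor d/2\rfloor}$. Then
$$\mathfrak R(K_M)\ge c\min\Big\{\frac{h^2}{d\log N},\ R\sqrt{\frac{\beta dN}m}\Big\}.$$

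When the second term is the smaller, part (b) matches Theorem 2 in $\beta,R,d,N$ and $m$. The lower bound of [1] has no factor $\sqrt d$.

**Corollary 4 (minimax rate).** Let $\Pi$ be uniform, $2\le r\le N^{\lfloor d/2\rfloor}$, and $m\ge\beta h^{-2}e^{2d^{2/3}}rdN\log d$. Then
$$c\,\frac{\beta\,rdN\log d}m\le\mathfrak R(\mathcal T_r)\le C\,\frac{\beta\,rdN\log d}m.$$
Also, for all $2\le r\le N^{d-1}$ and $m\ge\beta h^{-2}rN$, we have $\mathfrak R(\mathcal T_r)\asymp\beta rN/m$ with constants depending only on $d$.

*Proof.* Integrate the tail bound of Theorem 1(a), and apply Theorem 3(a). In the first case $n\ge d/2$. ∎

## 3. A maximal inequality

All random objects below take finitely many values, so there are no measurability issues.

The first lemma is the classical Auerbach–Fekete argument. The idea of comparing a supremum with moments through the dimension of a space of polynomials appears in Barvinok [12].

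**Lemma 5.** Let $W$ be a finite-dimensional space of continuous real functions on a compact set $K$, and let $G$ be a random element of $W$. Then
$$\mathbb E\max_{x\in K}|G(x)|\le\dim W\cdot\max_{x\in K}\mathbb E|G(x)|.$$

*Proof.* Take a basis $g_1,\dots,g_n$ of $W$, and points $x_1,\dots,x_n\in K$ maximizing $|\det(g_a(x_b))|$. The maximum is positive by linear independence. By Cramer's rule, for each $x\in K$ there are coefficients $c_b(x)\in[-1,1]$ such that $g(x)=\sum_bc_b(x)g(x_b)$ for all $g\in W$. Thus $\max|G|\le\sum_b|G(x_b)|$. The points $x_b$ are not random, so we may take expectations. ∎

For a compact set $K\subset\mathcal V_r$, let $P_k(K)$ be the space of restrictions to $K$ of polynomials of degree at most $k$ in the tensor entries.

**Lemma 6.** For every integer $k\ge0$, $\dim P_{2k}(K)\le2^ke^{rD}$.

*Proof.* The tensors of rank at most $r$ are the image of a polynomial map $\Phi$ of degree $d$ in $p=rdN$ variables. If $P\circ\Phi=0$, then $P$ vanishes on $\mathcal V_r$ by continuity. Hence $\dim P_{2k}(K)\le\binom{2dk+p}p$. For $0<x<1$,
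$$\binom{2dk+p}px^{2dk}\le\sum_{j=0}^{2dk}\binom{j+p-1}jx^j\le(1-x)^{-p}.$$
Taking $x=3d/(3d+1)$ bounds the dimension by $e^{2k/3}(3d+1)^p\le2^k(4d)^p$. ∎

**Proposition 7.** Let $K\subset\mathcal V_r$ be compact. Let $u_1,\dots,u_m$ be independent copies of a random element $u$ of $P_2(K)$ with $1+u>0$ on $K$. With probability at least $1-\delta$, all $X\in K$ satisfy
$$\sum_{i=1}^m\log(1+u_i(X))\le m\Big(\mathbb Eu(X)+\tfrac92\,\mathbb Eu(X)^2\Big)+rD+\log(3/\delta).$$

*Proof.* Define deterministic functions on $K$ by
$$\mu=1+\mathbb Eu>0,\qquad\sigma^2=\operatorname{Var}u,\qquad\rho=(\mu^2+9\sigma^2)^{1/2}.$$
Expand the product around its mean:
$$\prod_{i=1}^m(1+u_i)=\sum_{k=0}^m\mu^{m-k}S_k,\qquad S_k=\sum_{|I|=k}\ \prod_{i\in I}(u_i-\mathbb Eu).$$
Here $S_k\in P_{2k}(K)$. At each point of $K$, the summands of $S_k$ are orthogonal random variables, so $\mathbb ES_k^2=\binom mk\sigma^{2k}$.

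The random function $G_k=\rho^{-m}\mu^{m-k}S_k$ lies in the deterministic space $\rho^{-m}\mu^{m-k}P_{2k}(K)$. This space has dimension at most $2^ke^{rD}$ by Lemma 6. By the binomial theorem, at each point of $K$,
$$\mathbb EG_k^2=9^{-k}\,\frac{\binom mk(\mu^2)^{m-k}(9\sigma^2)^k}{(\mu^2+9\sigma^2)^m}\le9^{-k}.$$
Apply Lemma 5 to each $G_k$ separately. This gives
$$\mathbb E\max_K\ \rho^{-m}\prod_{i=1}^m(1+u_i)\le\sum_{k\ge0}2^ke^{rD}3^{-k}=3e^{rD}.$$
The claim follows from Markov's inequality and the bound
$$2\log\rho\le\rho^2-1\le2\,\mathbb Eu+9\,\mathbb Eu^2.\qquad∎$$

The product has degree $2m$, so applying Lemma 5 to it directly would cost a logarithm of $m$. The expansion avoids this because its terms decay geometrically with their degree.

## 4. Proof of Theorem 1

Put $\kappa=1/(2\sqrt\beta)$ and $\theta=\arcsin\sqrt f\in(0,\pi/2)$. Then
$$\theta'=\frac{f'}{2\sqrt{f(1-f)}}\ge\kappa,\qquad\text{and hence}\qquad2\alpha\kappa<\frac\pi2.\tag{3}$$
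The next lemma compares $f$ with a link of constant Fisher information $1/\beta$.

**Lemma 8.** Let $x,t\in[-\alpha,\alpha]$ and $y\in\{0,1\}$. Put $a=\kappa(x-t)$ and $\xi=\xi(t,y)$. Then $1+\xi a>0$ and
$$\kappa\big(\ell(t,y)-\ell(x,y)\big)\le\log(1+\xi a)+\log(1-a^2/7).$$

*Proof.* We have $\xi(\cdot,y)=g_y\circ\theta$, where $g_1=\cot$ and $g_0=-\tan$. Both functions are decreasing on $(0,\pi/2)$.

Let $\theta_0=\theta(t)$. For $s$ between $0$ and $x-t$, (3) shows that $\theta_0+\kappa s$ lies between $\theta_0$ and $\theta(t+s)$. Therefore, for either sign of $x-t$,
$$\kappa\big(\ell(t,y)-\ell(x,y)\big)=\kappa\int_0^{x-t}g_y(\theta(t+s))\,ds\le\int_{\theta_0}^{\theta_0+a}g_y=\log(\cos a+\xi\sin a).$$
By (3), $|a|<\pi/2$. In this range,
$$0<\cos a\le\frac{\sin a}a\le1-\frac{a^2}6+\frac{a^4}{120}\le1-\frac{a^2}7.$$
Thus $0<\cos a+\xi\sin a\le\frac{\sin a}a(1+\xi a)$, and both claims follow. ∎

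From now on write
$$\xi_i=\xi(T(\omega_i),Y_i),\qquad\Delta_i=X(\omega_i)-T(\omega_i).$$
Then $\mathbb E[\xi_i\mid\omega_i]=0$ and $\mathbb E[\xi_i^2\mid\omega_i]=1$.

**Part (a).** Let $a_i=\kappa\Delta_i$ and $\lambda=1/70$, and define
$$u_i(X)=\lambda(\xi_ia_i-a_i^2/7).$$
This is a quadratic polynomial in $X$. The number $1+u_i$ is the average of the positive numbers $1+\xi_ia_i$, $1-a_i^2/7$ and $1$, with weights $\lambda,\lambda,1-2\lambda$. So Lemma 8 and the concavity of the logarithm give
$$\lambda\kappa\big(\mathcal L(T)-\mathcal L(X)\big)\le\sum_i\log(1+u_i(X)).$$

Let $s=\mathbb Ea_i^2=\|X-T\|_\Pi^2/(4\beta)$. Since $a_i^2<\pi^2/4$,
$$\mathbb Eu_i=-\frac{\lambda s}7,\qquad\mathbb Eu_i^2=\lambda^2\Big(s+\frac{\mathbb Ea_i^4}{49}\Big)\le\frac{10}9\lambda^2s.$$
Hence $\mathbb Eu_i+\frac92\mathbb Eu_i^2\le-s/980$. By Proposition 7, with probability at least $1-\delta$, all $X\in\mathcal T_r$ satisfy
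$$\frac{\mathcal L(T)-\mathcal L(X)}{140\sqrt\beta}\le-\frac{m\|X-T\|_\Pi^2}{3920\,\beta}+rD+\log(3/\delta).$$
This is the claim.

**Part (b).** Let $\zeta_i$ equal $f'/f$ if $Y_i=1$ and $-f'/(1-f)$ if $Y_i=0$, evaluated at $T(\omega_i)$. Then $|\zeta_i|\le L$ and $\mathbb E[\zeta_i\mid\omega_i]=0$. By strong convexity, the log-likelihood ratio of $X$ to $T$ is at most $\sum_iQ_i$, where
$$Q_i=\zeta_i\Delta_i-\gamma\Delta_i^2/2.$$

The function $f'/f$ takes values in $(0,L]$ and decreases at rate at least $\gamma$. So $2\alpha\gamma\le L$, and therefore $\gamma|\Delta_i|\le L$. It follows that $|Q_i|\le\frac32L|\Delta_i|\le\frac32L^2/\gamma$.

Take $\lambda=\gamma/(60L^2)$. Then $|\lambda Q_i|\le1$, so
$$e^{\lambda Q_i}\le1+\lambda Q_i+\lambda^2Q_i^2\le1+u_i,\qquad u_i:=\lambda(\zeta_i\Delta_i-\gamma\Delta_i^2/4).$$
Since $|u_i|\le\frac54\lambda L|\Delta_i|$,
$$\mathbb Eu_i+\tfrac92\mathbb Eu_i^2\le\Big(-\frac{\lambda\gamma}4+\frac{225}{32}\lambda^2L^2\Big)\|X-T\|_\Pi^2\le-\frac{\gamma^2}{480L^2}\|X-T\|_\Pi^2.$$
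If the likelihood of $X$ is at least that of $T$, then $\sum_i\log(1+u_i)\ge0$. Proposition 7 completes the proof. ∎

**Remark (unknown rank).** Minimize $\mathcal L(X)+280\sqrt\beta\,Dk$ over $k\ge1$ and $X\in\mathcal T_k$. Apply part (a) to every $k$ with failure probability $\delta2^{-k}$, and use $\log2\le D$. For $T\in\mathcal T_r$, the squared error is then at most $3920\beta(2rD+\log(3/\delta))/m$ with probability at least $1-\delta$.

**Remark (other formats).** Low rank entered only through Lemma 6. For the image of any polynomial map of degree $q\ge1$ in $p$ variables, Theorem 1 holds with $p\log(4q)$ in place of $rD$. This covers unequal side lengths, Tucker tensors and tensor trains.

## 5. Proof of Theorem 2

Let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs.

**Lemma 9.** For all fixed $\omega_1,\dots,\omega_m\in[N]^d$ and $w\in\mathbb R^m$,
$$\mathbb E\sup_{\|X\|_\bullet\le1}\Big|\sum_i\epsilon_iw_iX(\omega_i)\Big|\le5\sqrt{D_\bullet}\,\|w\|_2.$$

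*Proof.* For the M-norm we argue as in [1]. The supremum is a maximum over a symmetric set of at most $2^{dN}$ sign tensors. Its expectation is therefore at most $\sqrt{2dN\log2}\,\|w\|_2$. The max-qnorm needs two steps.

*Step 1: rank-one tensors.* Let $Z$ be the supremum of $|\sum_i\epsilon_iw_iU(\omega_i)|$ over all $U\in\mathcal V_1$ with $\sum_iw_i^2U(\omega_i)^2\le1$. For each such $U$, Khintchine's inequality bounds the $2k$-th moment of the sum by $(2k-1)!!\le k^k$.

Apply Lemmas 5 and 6 to the $2k$-th power of the sum, on the compact subset where $\|U\|_\infty\le B$, and let $B\to\infty$. This gives $\mathbb EZ^{2k}\le e^D(2k)^k$. Since $D>8$, the choice $k=\lceil D\rceil\le1.2D$ yields
$$\mathbb EZ\le\sqrt{2ek}\le\sqrt{7D}.$$

*Step 2: a random rank-one representation.* By homogeneity we may assume that $X$ has the form (1) with all $\|u^j_v\|_2\le1$. Take independent uniform signs $\eta^j_l$ for $j<d$, and set $\eta^d_l=\prod_{j<d}\eta^j_l$. Signs with product one are a standard device in multilinear Grothendieck inequalities. Define the random rank-one tensor
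$$U(v_1,\dots,v_d)=\prod_{j=1}^d\langle u^j_{v_j},\eta^j\rangle.$$

For index sets $I_1,\dots,I_d$, the expectation of $\prod_j\prod_{l\in I_j}\eta^j_l$ is $1$ if all the sets are equal, and $0$ otherwise. In particular $\mathbb EU=X$. Fix an entry $\omega=(v_1,\dots,v_d)$ and abbreviate $u^j=u^j_{v_j}$. Expanding each squared factor gives
$$\mathbb EU(\omega)^2=\prod_j\|u^j\|_2^2+\sum_{l<l'}\ \prod_j2u^j(l)u^j(l').$$
For every $j$ we have $|2u^j(l)u^j(l')|\le1$ and $\sum_{l<l'}(2u^j(l)u^j(l'))^2\le2$. Bound the factors with $j\ge3$ by $1$, and apply Cauchy–Schwarz to the first two. This gives $\mathbb EU(\omega)^2\le3$. Consequently
$$\Big|\sum_i\epsilon_iw_iX(\omega_i)\Big|\le Z\,\mathbb E_\eta\Big(\sum_iw_i^2U(\omega_i)^2\Big)^{1/2}\le\sqrt3\,Z\,\|w\|_2.$$
Step 1 and $\sqrt{21}<5$ finish the proof. ∎

Taking $w=(1,\dots,1)$ shows that the unit max-qnorm ball has Rademacher complexity $O(\sqrt{dN\log d/m})$. The bound used in [1] is $O(c_2^d\sqrt{dN/m})$.

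We use three standard facts about i.i.d. samples [13, Chapters 11 and 12]. Let $\mathcal G$ be a class of functions on a finite set with $|g|\le b$ and $\mathbb Eg^2\le v$. Put $Z_{\mathcal G}=\sup_{g\in\mathcal G}|\sum_i(g(z_i)-\mathbb Eg)|$.

- *Talagrand's inequality:* with probability at least $1-e^{-t}$, $Z_{\mathcal G}\le C(\mathbb EZ_{\mathcal G}+\sqrt{mvt}+bt)$.
- *Symmetrization:* $\mathbb EZ_{\mathcal G}\le2\,\mathbb E\sup_g|\sum_i\epsilon_ig(z_i)|$.
- *Contraction:* composing every $g$ with a $\Lambda$-Lipschitz function that vanishes at $0$ multiplies the last expectation by at most $2\Lambda$.

*Proof of Theorem 2.* Put
$$t=\log(3/\delta),\qquad B=\sqrt{m/t},\qquad A=R\sqrt{mD_\bullet}+\alpha\sqrt{mt}.$$
Split $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'=\xi_i\mathbf 1\{|\xi_i|\le B\}$. Then $\mathbb E|\xi_i''|\le1/B$. If $X\in K_\bullet$ and $\mathcal L(X)\le\mathcal L(T)$, Lemma 8 gives
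$$\frac{\kappa^2}7\sum_i\Delta_i^2\le\sum_i\log(1+\kappa\xi_i\Delta_i)\le\kappa\sum_i\xi_i'\Delta_i+H,\tag{4}$$
where $H=\sum_i\log(1+2\alpha\kappa|\xi_i''|)$. Each of the next three bounds fails with probability at most $e^{-t}$.

(i) We have $\mathbb Ee^H\le\exp(2\alpha\kappa m/B)$. By Markov's inequality, $H\le2\alpha\kappa\sqrt{mt}+t$.

(ii) Consider the class of functions $\xi'\Delta$, $X\in K_\bullet$, with $b=2\alpha B$ and $v=4\alpha^2$. Symmetrize, and apply Lemma 9 conditionally on the data to both $X$ and $T$, with $w_i=\xi_i'$. This gives $\mathbb EZ_{\mathcal G}\le20R\sqrt{mD_\bullet}$. The means satisfy
$$m|\mathbb E\xi_i'\Delta_i|=m|\mathbb E\xi_i''\Delta_i|\le2\alpha\sqrt{mt}.$$
By Talagrand's inequality, $\sum_i\xi_i'\Delta_i\le CA$ for all $X\in K_\bullet$.

(iii) Consider the class of functions $\Delta^2$, with $b=4\alpha^2$ and $v=16\alpha^4$. Symmetrization, contraction and Lemma 9 give $\mathbb EZ_{\mathcal G}\le C\alpha R\sqrt{mD_\bullet}$. By Talagrand's inequality, all $X\in K_\bullet$ satisfy
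$$m\|X-T\|_\Pi^2\le\sum_i\Delta_i^2+C\alpha A+C\alpha^2t.$$

Combine (i)–(iii) with (4), and use $\alpha\le\frac\pi2\sqrt\beta$. With probability at least $1-\delta$,
$$m\|\hat T-T\|_\Pi^2\le C(\sqrt\beta A+\beta t).$$
If $\beta t\le\alpha^2m$, then $\beta t\le\sqrt\beta A$ and the theorem follows. Otherwise it follows from the trivial bound $\|\hat T-T\|_\Pi^2\le4\alpha^2\le4\alpha\sqrt{\beta t/m}$. ∎

## 6. Proof of Theorem 3

In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure on the relevant index set. As in [1, 2], we apply Fano's inequality to perturbations of a constant tensor.

**Lemma 10.** Let $\mathcal W$ be a finite set of at least two tensors, each of norm $1$, with pairwise squared distances at least $c_0$. Suppose that $\tau>0$ satisfies
$$\tau\max_{V\in\mathcal W}\|V\|_\infty\le h,\qquad\tau^2\le\frac{\beta\log|\mathcal W|}{108\,m}.$$
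If $K$ contains $x_0\mathbf 1+\tau V$ for all $V\in\mathcal W$, then $\mathfrak R(K)\ge c_0\tau^2/40$.

*Proof.* On $J$ we have $\kappa\le\theta'\le2\kappa$. Hence $\theta_0=\theta(x_0)$ lies in $[\kappa h,\pi/2-\kappa h]$, and $\sin2\theta_0\ge4\kappa h/\pi$. For $x\in J$ we have $|\theta(x)-\theta_0|\le2\kappa|x-x_0|\le2\kappa h$. It follows that
$$\sin(\theta(x)+\theta_0)\le(1+\pi/2)\sin2\theta_0.$$
The Kullback–Leibler divergence of $\mathrm{Ber}(f(x))$ from $\mathrm{Ber}(f(x_0))$ is at most the $\chi^2$ divergence, which is
$$\frac{4\sin^2(\theta(x)-\theta_0)\,\sin^2(\theta(x)+\theta_0)}{\sin^22\theta_0}\le\frac{27(x-x_0)^2}\beta.$$

So the mutual information between a uniform $V\in\mathcal W$ and the data is at most $27m\tau^2/\beta\le\frac14\log|\mathcal W|$. By Fano's inequality, the error probability $p$ of any decoder satisfies
$$\tfrac34\log|\mathcal W|\le H_2(p)+p\log|\mathcal W|,$$
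where $H_2$ is the binary entropy in nats. Since $H_2(0.1)<\frac12\log2$, this forces $p>0.1$. Decode an estimate to the nearest hypothesis. Whenever this decoder errs, the squared error is at least $c_0\tau^2/4$. ∎

**Codes.** We use the Gilbert–Varshamov bound in the following form. For $q\ge2$ and $\nu\ge1$, there are at least $q^{\nu/4}$ words of length $\nu$ over $q$ letters, any two of which differ in more than $\nu/8$ places. Indeed, a Hamming ball of radius $\nu/8$ has at most $2^{0.55\nu}q^{\nu/8}\le q^{3\nu/4}$ elements. We call such a set of words a *code*. It always has at least two elements.

**Lemma 11.** For every $n\ge1$, there are families $\mathcal U_1,\mathcal U_2$ of rank-one tensors of norm $1$ on $[N]^n$ with the following properties.

1. The members of $\mathcal U_1$ are sign tensors, and $\log|\mathcal U_1|\ge nN/16$. Distinct members satisfy $|\langle U,U'\rangle|\le1/2$.
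2. The members of $\mathcal U_2$ satisfy $\|U\|_\infty\le e^{n^{2/3}}$, and $\log|\mathcal U_2|\ge nN\log(2n)/84$. Distinct members satisfy $\langle U,U'\rangle\le e^{-1/36}$.

A packing of the second kind, for $N=2$, is also used by Lin and Lu [14] in their study of norms of random tensors.

*Proof.* (1) There are two vectors in $\{\pm1\}^N$ with $|\langle u,u'\rangle|\le1/N\le1/2$. Extend them to a maximal family with pairwise $|\langle u,u'\rangle|\le1/2$. By Hoeffding's inequality, each member excludes a fraction at most $2e^{-N/8}$ of all sign vectors. The family therefore has at least $\max(2,e^{N/8}/2)\ge e^{N/16}$ members. Let $\mathcal U_1$ consist of all their $n$-fold tensor products.

(2) Let $q=1+\lfloor n^{1/6}\rfloor$, so that $q^7\ge2n$. Take a code of length $n\lfloor N/2\rfloor\ge nN/3$ over $\{0,\dots,q-1\}$. For a word $(z_{jl})$, with $j\le n$ and $l\le\lfloor N/2\rfloor$, put $\phi_{jl}=z_{jl}/\sqrt n\in[0,n^{-1/3}]$. Define $u^j\in\mathbb R^N$ by
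$$u^j(2l-1)=\cos\phi_{jl}+\sin\phi_{jl},\qquad u^j(2l)=\cos\phi_{jl}-\sin\phi_{jl},$$
and $u^j(N)=1$ if $N$ is odd. Then $\|u^j\|=1$ and $\|u^j\|_\infty\le1+n^{-1/3}$. So $U=u^1\otimes\dots\otimes u^n$ has norm $1$ and $\|U\|_\infty\le e^{n^{2/3}}$.

Suppose that two words differ in $\nu_j$ places of row $j$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$,
$$0\le\langle u^j,u'^j\rangle=1-\frac2N\sum_l\big(1-\cos(\phi_{jl}-\phi'_{jl})\big)\le1-\frac{2\nu_j}{3nN}.$$
As $\sum_j\nu_j\ge nN/24$, we get $\langle U,U'\rangle\le e^{-1/36}$. Finally, $\log|\mathcal U_2|\ge(nN/12)\log q\ge nN\log(2n)/84$. ∎

**Proof of Theorem 3(a).** Let $k=d-n$, so that $N^{k-1}\le r-1<N^k$. Put $b=\lfloor(r-1)/N^{k-1}\rfloor$ and $s=bN^{k-1}$. Then $r/2\le s\le r-1$.

Split each of the first $k-1$ coordinates into singletons, and the $k$-th coordinate into $b$ intervals of length at least $N/(2b)$. This partitions $[N]^k$ into product sets $A_1,\dots,A_s$, each of measure at least $1/(2s)$.

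Let $\mathcal U$ be either family from Lemma 11, and take a code of length $s$ over the alphabet $\mathcal U$. To each word $(U_1,\dots,U_s)$ associate the tensor
$$V=\sum_{a=1}^s\mathbf 1_{A_a}\otimes U_a.$$
These tensors form a set $\mathcal W$ with $\log|\mathcal W|\ge\frac r8\log|\mathcal U|$. Each has norm $1$ and rank at most $r-1$. Their pairwise squared distances are at least
$$\frac s8\cdot\frac1{2s}\cdot2(1-e^{-1/36}),$$
which is a universal constant.

Their entries are bounded by $B=1$ for $\mathcal U_1$, and by $B=e^{n^{2/3}}$ for $\mathcal U_2$. Take
$$\tau^2=\min\Big\{\frac{h^2}{B^2},\ \frac{\beta\log|\mathcal W|}{108\,m}\Big\}.$$
Each $x_0\mathbf 1+\tau V$ has rank at most $r$ and entries in $J$. Lemma 10 gives the two bounds. ∎

**Proof of Theorem 3(b).** Let $k=\lfloor d/2\rfloor$, $n=d-k$ and $s=\lfloor R\sqrt{m/(\beta dN)}\rfloor$, so that $1\le s\le N^k$. Tensor products of rows of a Hadamard matrix give orthonormal rank-one sign tensors $\chi_1,\dots,\chi_s$ on $[N]^k$.

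Take a code of length $s$ over $\mathcal U_1$. To each word associate
$$V=s^{-1/2}\sum_{a=1}^s\epsilon_a\,\chi_a\otimes U_a.$$
By Hoeffding's inequality and a union bound over the entries, we can choose the signs $\epsilon_a$, separately for each word, so that $\|V\|_\infty^2\le2\log(4N^d)$.

Each $V$ has norm $1$. Distinct $U,U'\in\mathcal U_1$ satisfy $\|U\pm U'\|^2\ge1$, so the pairwise squared distances are at least $1/8$. The resulting set has $\log|\mathcal W|\ge sdN/128$. Take
$$\tau^2=\min\Big\{\frac{h^2}{2\log(4N^d)},\ \frac{\beta sdN}{108\cdot128\,m}\Big\}.$$
Then $x_0\mathbf 1+\tau V$ has entries in $J$, and
$$\|x_0\mathbf 1+\tau V\|_M\le\alpha+\tau\sqrt s\le\frac R2+\frac R{100}\le R.$$
Since $\beta sdN/m\ge\frac12R\sqrt{\beta dN/m}$, Lemma 10 gives the claim. ∎

## 7. Limitations

The results are statistical. As in [1], no polynomial-time algorithm is claimed for the estimators.

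The factor $\log d$ is shown to be necessary only for large $m$. For $2\le r\le N^{\lfloor d/2\rfloor}$ and $m$ between $\beta h^{-2}rdN$ and the threshold of Corollary 4, the upper and lower bounds may differ by a factor $O(\log d)$. I also do not claim that the dependence on $d$ in Theorem 2 is optimal for the max-qnorm ball.
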